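# Optimal regularity for Schrödinger operators on stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akutagawa, Carron and Mazzeo proved that solutions of $\Delta u+Vu=0$, $V\in L^p$, on a compact stratified space are Hölder continuous of order $\min\{\nu,1-\frac n{2p}\}$, with a logarithmic loss at the Lipschitz endpoint. Here $\nu$ is a spectral invariant of the links. We show that the true exponent is $\min\{\nu,2-\frac np\}$. It is attained unless $\nu=2-\frac np$, and it cannot be improved on any stratified space. The metric need only be Dini continuous, and no curvature bound is assumed. We also prove pointwise gradient bounds and find the exact range of $q\ge2$ for which the Riesz transform is bounded on $L^q$.

## 1. Introduction

Let $(M,g)$ be a compact connected stratified space of dimension $n\ge2$ with an iterated edge metric. Let $Y_k$ be the stratum of dimension $k$, with $Y_{n-1}=\emptyset$. As in [ACM], we assume that the links are connected; otherwise one first cuts $M$ as in [ACM, §3.1].

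The tangent cone at $y\in Y_k$ is $C(S_y)=\mathbb R^k\times C(Z_y)$, where $Z_y$ is the link. Writing $\lambda_1$ for the first nonzero eigenvalue, define $\nu(y)>0$ and $\nu$ by
$$\lambda_1(S_y)=\nu(y)\,(n-2+\nu(y)),\qquad \nu=\inf_{y\in M}\nu(y).\tag{1.1}$$
At regular points $\nu(y)=1$, so $\nu\le1$. By [ACM, §3.6], $\nu$ is the invariant $\nu(M)$ of that paper. A *solution* means a weak solution $u\in W^{1,2}(M)$ of
$$\Delta u+Vu=0,\qquad V\in L^p(M),\quad n/2<p\le\infty .$$

### Previous results

To my knowledge, the best result for general stratified spaces is [ACM, Theorem A]. For Hölder continuous iterated edge metrics it gives $u\in C^{0,\mu}$ with $\mu=\min\{\nu,1-\frac n{2p}\}$. The exception is the case $\nu=1$, $p=\infty$, where it gives the modulus of continuity $\delta\sqrt{|\log\delta|}$.

More is known under additional hypotheses.

* If the Ricci curvature is bounded below and the cone angles are at most $2\pi$, then $M$ is an RCD space [BKMR]. Lipschitz estimates are then available [Mo, Ji].
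* For cone angles less than $2\pi$ along a normal crossing divisor there are Schauder estimates [GS, dBE]. They are used in [dBS] to show that eigenfunctions are Lipschitz.
* For polyhomogeneous data, under conditions on the indicial roots, solutions have partial asymptotic expansions [ACM1].
* For harmonic maps from Riemannian polyhedra with Lipschitz metrics, [DM] relates the Hölder exponent to eigenvalues of links.

The range of boundedness of the Riesz transform is known on exact cones over closed manifolds [Li]. On general spaces with doubling and Poincaré inequalities, boundedness is equivalent to a reverse Hölder inequality for harmonic functions [Sh, CJKS]. I know of no computation of the range for stratified spaces of arbitrary depth.

### New results

We assume that $g$ is a *Dini edge metric* (Definition 2.1). This is the uniform conical approximation used in [ACM], with the Hölder rate replaced by any Dini rate. Put $\sigma=2-n/p$ and, for $0<\delta\le\frac12$,
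$$m_p(\delta)=\begin{cases}\delta^{\min\{\nu,\sigma\}}&\text{if }\sigma\ne\nu,\\ \delta^{\nu}\,|\log\delta|^{1-1/p}&\text{if }\sigma=\nu.\end{cases}$$

**Theorem A.** *The following hold on every such space $(M,g)$.*

1. *Every solution satisfies*
$$|u(x)-u(y)|\le C\|u\|_2\,m_p(d(x,y))\qquad\text{for } d(x,y)\le\tfrac12,$$
*with $C=C(M,g,p,\|V\|_p)$. If $\sigma=\nu$ and $V$ lies in the Lorentz space $L^{p,1}$, then $u\in C^{0,\nu}$.*
2. *Let $\alpha>0$. All solutions, for all $V\in L^p$, belong to $C^{0,\alpha}$ if and only if $\alpha\le\min\{\nu,\sigma\}$ and we do not have $\alpha=\nu=\sigma$.*
3. *Suppose that $\sigma<\nu$, or that the infimum in (1.1) is attained. Let $\psi>0$ be a nondecreasing function on $(0,\frac12]$ such that every solution, for every $V\in L^p$, satisfies $|u(x)-u(y)|\le C_u\psi(d(x,y))$. Then $\psi\ge c\,m_p$.*

The infimum is attained, for example, if $\nu=1$ or if $M$ has only simple edges. The table compares part 1 with [ACM].

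| | [ACM] | Theorem A |
|---|---|---|
| $\nu=1$, $p=\infty$ | $\delta\sqrt{\log(1/\delta)}$ | Lipschitz |
| $\nu=1$, $n<p<\infty$ | exponent $1-\frac n{2p}$ | Lipschitz |
| $\frac n2<p<\frac n{2-\nu}$ | exponent $1-\frac n{2p}$ | exponent $2-\frac np$ |
| $C^{0,\nu}$ regularity, $\nu<1$ | if $p\ge\frac n{2-2\nu}$ | if and only if $p>\frac n{2-\nu}$ |

The gradient is governed by finer data than $\nu$. Let $\Sigma_k=Y_0\cup\dots\cup Y_k$ and $\Sigma_{-1}=\emptyset$. With the convention $\inf\emptyset=\infty$, set
$$\rho_k(x)=\min\{1,d(x,\Sigma_k)\},\qquad \nu_k=\min\Big\{1,\inf_{y\in Y_k}\nu(y)\Big\},\qquad q_*=\min_{0\le k\le n-2}\frac{n-k}{1-\nu_k}.$$
We shall see that $\nu>0$, so $q_*\in(2,\infty]$.

**Theorem B.** *The following hold on every such space $(M,g)$.*

1. *If $p>n$, every solution satisfies, almost everywhere,*
$$|\nabla u(x)|\le C\|u\|_2\prod_{k=0}^{n-2}\Big(\frac{\rho_{k-1}(x)}{\rho_k(x)}\Big)^{1-\nu_k}.$$
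2. *For $2\le q<\infty$, the Riesz transform $\nabla(-\Delta)^{-1/2}$ is bounded on the functions of mean zero in $L^q$ if and only if $q<q_*$.*
3. *Every solution has $\nabla u\in L^q$ if $2\le q<q_*$ and $\frac1q\ge\frac1p-\frac1n$. For each $q>q_*$ there is a solution with $V\in L^\infty$ and $\nabla u\notin L^q$.*

Section 7 shows that the Dini condition cannot be weakened in Theorem A.

From [ACM] we take the monotonicity of energy on cones and the division of scales into boundedly many conical ranges. We use them first for harmonic functions, through Campanato's method of harmonic replacement, and obtain a *two-sided* estimate (Lemma 3.1). Its upper half gives sharp heat kernel bounds. Its lower half gives extremal harmonic functions at every point. We localize these by the finite propagation speed technique of [CGT] to prove optimality.

## 2. Setting

### The metrics

The metrics on $M$ and on its links are assumed continuous on the regular part and uniformly equivalent to smooth iterated edge metrics. We rescale so that $\operatorname{diam}M=4$.

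For $y\in Y_k$ put $s(y)=\rho_{k-1}(y)>0$. Let $g_y$ be the cone metric on $\mathbb R^k\times C(Z_y)$, and let $\mathcal C_r$ be the ball of radius $r$ about its vertex. For $k=n$ the cone is $\mathbb R^n$.

**Definition 2.1.** We call $g$ a *Dini edge metric* if $\lambda_1(Z_y)$ is continuous along each singular stratum, and there are $c_0\in(0,1]$ and a nondecreasing $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$ such that the following holds. For each $0\le k\le n$ and $y\in Y_k$ there is a stratum-preserving homeomorphism $\Phi_y$ from $\mathcal C_{c_0s(y)}$ onto an open neighbourhood of $y$. It sends the vertex to $y$, is a diffeomorphism on the regular part, and satisfies
$$|\Phi_y^*g-g_y|_{g_y}\le\omega\big(r/s(y)\big)\quad\text{on }\mathcal C_r,\qquad 0<r\le c_0s(y).\tag{D}$$

For $\omega(t)=Ct^\gamma$, this is the approximation on which the proof in [ACM] rests; see their Proposition 2.1. We check it in coordinates.

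Iterate the local product decomposition, first in $M$, then in the link, and so on. This covers $Y_k$ by finitely many charts $(\xi,x,z)$, and we may assume that the half-size charts still cover. Here $z$ lies in the link $Z$, $x\in[0,1)$ is the radial variable, and
$$\xi=(y_1,x_1,\dots,y_m,x_m,y_{m+1})\in\mathbb R^k$$
is a coordinate on $Y_k$. The $x_i\in(0,1)$ are the radial variables of the deeper strata. For $k=n$, omit $x$ and $z$.

Put $P=x_1\cdots x_m$. Put $P_a=x_1\cdots x_{i-1}$ if $\xi^a$ is $x_i$ or a component of $y_i$. Then $g$ is uniformly equivalent to $\sum_aP_a^2(d\xi^a)^2+P^2(dx^2+x^2\kappa)$, for a fixed metric $\kappa$ on $Z$. Let $\mathsf g(\xi,x)$ denote $g$ written in the rescaled differentials $P_a\,d\xi^a$, $P\,dx$, $Px\,dz$. The Hölder conditions of [ACM, §2.1], with constants uniform on each chart, read
$$\mathsf g(\xi,0)=h(\xi)\oplus b(\xi)^2\big(1\oplus\kappa(\xi)\big),\qquad|\mathsf g(\xi,x)-\mathsf g(\xi_0,0)|\le C(|\xi-\xi_0|+x)^\gamma.\tag{2.1}$$
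Some such uniformity is needed already for the theorem of [ACM]; see Example 7.2.

**Lemma 2.2.** *A metric satisfying (2.1) is a Dini edge metric, with $\omega(t)=Ct^\gamma$.*

*Proof.* Let $y=(\xi_0,0)$ lie in a half-size chart. Substitute $\xi^a=\xi_0^a+v^a/P_a(\xi_0)$ and $x=\varrho/P(\xi_0)$. Suppose $|v|+\varrho\le\theta P(\xi_0)$ with $\theta$ small. Then $|\xi-\xi_0|+x\le\theta$, and each $x_i$ changes by a factor $1+O(\theta)$. So the rescaled differentials are $dv^a$, $d\varrho$, $\varrho\,dz$, up to factors $1+O(\theta)$.

By (2.1), $g$ differs by $O(\theta^\gamma)$ from $h(\xi_0)+b(\xi_0)^2(d\varrho^2+\varrho^2\kappa(\xi_0))$. A linear change of $v$ and $\varrho$, uniformly bounded with its inverse, turns this metric into $g_y$.

Finally $s(y)\le CP(\xi_0)$. If $m\ge1$, decreasing $x_m$ to $0$ gives a path of length at most $CP(\xi_0)$ from $y$ to $\Sigma_{k-1}$. If $m=0$, then $P=1$. This proves (D). Continuity of $\lambda_1(Z_y)$ follows from the min-max principle. ∎

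### Standard facts

Write $L=-\Delta$, and let $\mathsf p_t$ be the kernel of $e^{-tL}$. Constants $c,C$ do not depend on points or radii unless indicated. Put
$$A(v;x,r)=\Big(r^{-n}\int_{B(x,r)}|\nabla v|^2\Big)^{1/2},\qquad\Gamma_t(x,z)=\min\{t,1\}^{-n/2}e^{-c\,d(x,z)^2/t},$$
where $c$ may decrease from line to line. The *harmonic replacement* of $v$ on an open set $O$ is the harmonic function $h$ with $v-h\in W_0^{1,2}(O)$. Its energy on $O$ is at most that of $v$.

We use the following known facts.

**(F1)** We have $cr^n\le|B(x,r)|\le Cr^n$ for $r\le4$, and the scale-invariant Poincaré inequality holds on balls. Also $\|v\|_2\le Cr\|\nabla v\|_2$ for $v\in W^{1,2}_0(B(x,r))$ and $r\le1$. The singular set has zero capacity. The spectra of $M$, $Z_y$ and $S_y$ are discrete. See [ACM1], [ACM, §3] and [HK].

**(F2)** Harmonic functions are locally Hölder continuous, with a fixed exponent $\alpha_0>0$. Solutions satisfy $\|u\|_\infty\le C\|u\|_2$. Both follow from Moser iteration; see [ACM1].

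**(F3)** The heat kernel is continuous, and $\mathsf p_t+t|\partial_t\mathsf p_t|\le C\Gamma_t$. This is a consequence of (F1); see [St, Da].

**(F4)** The operator $\cos(t\sqrt L)$ enlarges supports by distance at most $|t|$; see [CS].

**(F5)** Let $y\in Y_k$. If $k\ge1$, then $\nu(y)\le1$. If $\nu(y)<1$, then $\lambda_1(Z_y)=\nu(y)(n-k-2+\nu(y))$. See [ACM, §3.6]. Since $Y_0$ is finite, $\sup_y\nu(y)<\infty$.

We identify $\mathcal C_r$ with its image under $\Phi_y$. After decreasing $c_0$, we have $\frac12g_y\le g\le2g_y$ in the chart. Hence
$$B(y,r/2)\subset\mathcal C_r\subset B(y,2r)\qquad\text{for }r\le c_0s(y).\tag{2.2}$$

## 3. Decay of energy

**Lemma 3.1.** *There are constants $c_1,c,C>0$ such that, for every $y\in M$:*

*(a) If $v$ is harmonic in $B(y,R)$ and $0<r\le R\le s(y)$, then*
$$A(v;y,r)\le C(R/r)^{1-\nu(y)}A(v;y,R).$$

*(b) There is a harmonic function $H_y$ on $B(y,c_1s(y))$ with $H_y(y)=0$ and*
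$$c\,r^{\nu(y)-1}\le A(H_y;y,r)\le C\,r^{\nu(y)-1}\qquad\text{for }0<r\le c_1s(y).$$

*Proof.* In this proof, gradients and norms refer to $g_y$. Put
$$N(v,r)=r^{1-n/2-\nu(y)}\|\nabla v\|_{L^2(\mathcal C_r)}.$$
For every $v$ we have $N(v,r/2)\le KN(v,r)$, where $K=\sup_y2^{n/2-1+\nu(y)}\ge 1$.

A $g_y$-harmonic function of finite energy has an expansion $h=\sum_i\gamma_ir^{\beta_i}\varphi_i$ in orthonormal eigenfunctions of $S_y$. Here $\beta_0=0$ and $\beta_i\ge\nu(y)$ for $i\ge1$. Therefore
$$N(h,r)^2=\sum_{i\ge1}\beta_i\gamma_i^2\,r^{2(\beta_i-\nu(y))}\quad\text{is nondecreasing in }r.\tag{3.1}$$

Let $v$ be $g$-harmonic in $\mathcal C_{r_0}$, where $r_0\le c_0s(y)$, and put $r_j=2^{-j}r_0$. The equation reads $\int\langle(I+E)\nabla v,\nabla\varphi\rangle=0$. By (D),
$$|E|\le\varepsilon_j:=C_n\,\omega(2^{-j}c_0)\quad\text{on }\mathcal C_{r_j}.$$
By the Dini condition we can fix $c_0$ so small that $K\sum_j\varepsilon_j\le\frac18$.

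Let $h_j$ be the $g_y$-harmonic replacement of $v$ on $\mathcal C_{r_j}$, and put $a_j=N(h_j,r_j)$. Testing both equations with $v-h_j$ gives $N(v-h_j,r_j)\le\varepsilon_jN(v,r_j)$. Hence
$$N(v-h_j,r_j)\le2\varepsilon_ja_j.\tag{3.2}$$
The function $h_{j+1}-h_j$ is the $g_y$-harmonic replacement of $v-h_j$ on $\mathcal C_{r_{j+1}}$. So
$$N(h_{j+1}-h_j,r_{j+1})\le2K\varepsilon_ja_j.$$
With (3.1) this gives $a_{j+1}\le(1+2K\varepsilon_j)a_j$, and thus $a_j\le2a_0$ for all $j$.

Now write $v-h_0=(v-h_j)+\sum_{i<j}(h_{i+1}-h_i)$, and apply (3.1) to each term of the sum. We get
$$N(v-h_0,r_j)\le2K\sum_{i\le j}\varepsilon_ia_i\le\tfrac12a_0\qquad\text{for all }j.\tag{3.3}$$

It follows that $N(v,r_j)\le\frac32a_0\le\frac32N(v,r_0)$. Taking $r_0=c_0R/2$ and using (2.2) proves (a) for $r\le r_0/2$. For larger $r$, (a) is trivial.

For (b), take $r_0=c_0s(y)$. Let $h_0$ be the multiple of $r^{\nu(y)}\varphi_1$ with $N(h_0,\cdot)\equiv1$, and let $v$ be its $g$-harmonic replacement on $\mathcal C_{r_0}$. Then (3.3) gives $\frac12\le N(v,r_j)\le\frac32$ for all $j$. Put $H_y=v-v(y)$ and $c_1=c_0/2$. ∎

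Caccioppoli's inequality and (b) give
$$\sup_{B(y,r)}|H_y|\ge c\,r^{\nu(y)}\qquad\text{for }r\le c_1s(y).\tag{3.4}$$
By (F2) this forces $\nu(y)\ge\alpha_0$, so $\nu>0$. Summing the Poincaré inequality over the balls $B(y,2^{-j}r)$ then gives
$$\|H_y\|_{L^2(B(y,r))}\le C\,r^{n/2+\nu(y)}\qquad\text{for }r\le c_1s(y).\tag{3.5}$$

We next remove the restriction $R\le s(y)$. For $x\in M$, the intervals $(\rho_k(x),\rho_{k-1}(x)]$, $0\le k\le n$, partition $(0,1]$. Set $\bar\nu(x,t)=\nu_k$ on the $k$-th interval, and
$$\Theta(x;r,R)=\exp\int_r^R\big(1-\bar\nu(x,t)\big)\frac{dt}t.$$
This is nondecreasing in $R$, and $1\le\Theta\le(R/r)^{1-\nu}$. Since $\nu_n=1$, its limit as $r\to0$ at a regular point $x$ is
$$w_R(x)=\prod_{k=0}^{n-2}\left(\frac{\min\{R,\rho_{k-1}(x)\}}{\min\{R,\rho_k(x)\}}\right)^{1-\nu_k}.$$

**Proposition 3.2.** *Let $0<r\le R\le1$. If $v\in W^{1,2}(B(x,R))$ and $|\Delta v|\le\Lambda$, then*
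$$A(v;x,r)\le C\,\Theta(x;r,R)\,\big(A(v;x,R)+R\Lambda\big).$$

*Proof.* First let $\Lambda=0$. There are at most $n+1$ intervals, and $\Theta$ is multiplicative over adjacent ranges of scales. So we may assume $\rho_k(x)\le r\le R\le\rho_{k-1}(x)$. We may also assume $R>4r$.

Let $y$ be a point of $\Sigma_k$ nearest to $x$. Then $d(x,y)\le r$ and $\rho_{k-1}(y)\ge R/2$. So $y\in Y_k$ and $s(y)\ge R/2$. Moreover,
$$B(x,r)\subset B(y,2r)\subset B(y,R/2)\subset B(x,R).$$
Lemma 3.1(a) and the inequality $\nu(y)\ge\nu_k$ give the claim.

For general $\Lambda$, put $r_j=2^{-j}R$, and let $h_j$ be the harmonic replacement of $v$ on $B(x,r_j)$. Testing with $v-h_j$ and using (F1) gives $A(v-h_j;x,r_j)\le Cr_j\Lambda$. Hence also $A(h_{j+1}-h_j;x,r_{j+1})\le Cr_j\Lambda$. Choose $m$ with $r_{m+1}<r\le r_m$, and write
$$v=(v-h_m)+h_0+\sum_{j<m}(h_{j+1}-h_j).$$
Apply the case $\Lambda=0$ to every term but the first, and use $\sum_j r_j\le2R$. ∎

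## 4. The upper bounds

**Proposition 4.1.** *For $0<t\le1$ and $0\le\alpha\le\nu$,*
$$|\mathsf p_t(x,z)-\mathsf p_t(y,z)|\le C\Big(\frac{d(x,y)}{\sqrt t}\Big)^{\alpha}\big(\Gamma_t(x,z)+\Gamma_t(y,z)\big).\tag{4.1}$$
*For every $z$ and almost every $x$,*
$$|\nabla_x\mathsf p_t(x,z)|\le C\,t^{-1/2}\,w_{\sqrt t}(x)\,\Gamma_t(x,z).\tag{4.2}$$

*Proof.* Let $v=\mathsf p_t(\cdot,z)$ and $R=\sqrt t$. By (F3), $|v|+t|\Delta v|\le C\Gamma_t(x,z)$ on $B(x,2R)$. Caccioppoli's inequality and Proposition 3.2 give
$$A(v;x,r)\le C\,\Theta(x;r,\sqrt t)\,t^{-1/2}\,\Gamma_t(x,z)\qquad\text{for }r\le\sqrt t.$$
Letting $r\to0$ at Lebesgue points proves (4.2).

Let $\delta=d(x,y)$. If $2\delta>\sqrt t$, then (4.1) follows from (F3). Otherwise put $r_j=2^{1-j}\delta$. Telescoping averages over balls and using the Poincaré inequality gives
$$|v(x)-v(y)|\le C\sum_{j\ge0}r_j\big(A(v;x,r_j)+A(v;y,r_j)\big).$$
Now use $\Theta(\cdot\,;r,\sqrt t)\le(\sqrt t/r)^{1-\nu}$ and $\nu>0$. ∎

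Let $X_p=\{v\in W^{1,2}(M):\Delta v\in L^p\}$, with norm $\|v\|_{X_p}=\|v\|_1+\|\Delta v\|_p$. For $v\in X_p$ and $f=-\Delta v$, pairing with eigenfunctions shows that
$$v=e^{-L}v+\int_0^1e^{-tL}f\,dt.\tag{4.3}$$
By (F1), with $p'$ the conjugate exponent,
$$\|\Gamma_t(x,\cdot)\|_{p'}\le Ct^{-n/2p}\qquad\text{for }t\le1.\tag{4.4}$$
Thus (4.3) converges uniformly, $v$ is continuous, and $\|v\|_\infty\le C\|v\|_{X_p}$. Since $\|\nabla v\|_2^2\le\|v\|_\infty\|f\|_1$, the space $X_p$ is complete and embeds continuously in $W^{1,2}$. By (F2), every solution satisfies $\|u\|_{X_p}\le C\|u\|_2$.

**Proof of Theorem A(1).** Let $v\in X_p$ and $\delta=d(x,y)\le\frac12$. We estimate $v(x)-v(y)$ using (4.3).

By (4.1), the term $e^{-L}v$ contributes at most $C\delta^\nu\|v\|_1$. By (4.4), the times $t\le\delta^2$ contribute at most $C\delta^\sigma\|f\|_p$. For the remaining times, use (4.1) with $\alpha=\nu$, together with
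$$\int_{\delta^2}^1t^{-\nu/2}\,\Gamma_t(x,z)\,dt\le C\big(\delta+d(x,z)\big)^{2-\nu-n}.$$
This bound holds because $n+\nu>2$. By Hölder's inequality and (F1), these times contribute at most
$$C\delta^\nu\|f\|_p\Big(\int_\delta^1r^{(\sigma-\nu)p'}\,\frac{dr}r\Big)^{1/p'}\le C\,m_p(\delta)\,\|f\|_p .$$
Altogether, $|v(x)-v(y)|\le C\,m_p(\delta)\|v\|_{X_p}$.

Using (4.1) at all times gives instead, for $0<\alpha\le\nu$, a potential estimate of the type studied in [KM]:
$$\frac{|v(x)-v(y)|}{d(x,y)^\alpha}\le C\|v\|_1+C\int_M\big(d(x,z)^{2-\alpha-n}+d(y,z)^{2-\alpha-n}\big)|f(z)|\,dz.$$
If $\sigma=\nu$, then $d(x,\cdot)^{2-\nu-n}$ is bounded in $L^{p',\infty}$, uniformly in $x$. Taking $\alpha=\nu$ and $f=Vu\in L^{p,1}$ proves the Lorentz statement. ∎

**Proof of Theorem B(1).** By (4.2), (4.4) and $w_{\sqrt t}\le w_1$,
$$|\nabla e^{-L}v|\le Cw_1\|v\|_1,\qquad|\nabla e^{-tL}f|\le C\,t^{-\frac12-\frac n{2p}}\,w_1\|f\|_p.$$
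For $p>n$ the second bound is integrable over $0<t\le1$. So (4.3) gives $|\nabla v|\le Cw_1\|v\|_{X_p}$ for every $v\in X_p$. ∎

## 5. Optimality on every space

Multiplying a harmonic function by a cutoff need not give an element of $X_p$, because the metric is rough and the gradient may be unbounded. We therefore smooth the product.

Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. Put $T_t=\phi(t\sqrt L)$ for $0<t\le1$. By (F3), $\|(1+t^2L)^{-n}\|_{2\to\infty}\le Ct^{-n/2}$. The spectral theorem and interpolation then give
$$\|L^aT_t\|_{2\to q}\le C\,t^{-2a-\frac n2+\frac nq}\qquad\text{for }a\in\{0,\tfrac12,1\},\ 2\le q\le\infty.\tag{5.1}$$
Let $\chi_{y,t}$ be a Lipschitz cutoff with values in $[0,1]$, equal to $1$ on $B(y,3t)$ and to $0$ outside $B(y,4t)$.

**Lemma 5.1.** *If $H$ is harmonic in $B(y,5t)$, then $T_t(\chi_{y,t}H)$ equals $H$ on $B(y,2t)$ and vanishes where $d(y,\cdot)>5t$.*

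*Proof.* The second claim follows from (F4) and Fourier inversion.

For the first, write $1-\phi(\lambda)=\lambda^2\phi_1(\lambda)$. The function $\phi_1$ is even, integrable on $\mathbb R$, and entire of exponential type at most $1$. By the Paley–Wiener theorem, $\hat\phi_1$ is supported in $[-1,1]$.

Let $\eta\in L^2$ have compact support in $B(y,2t)$. Then $\zeta=\phi_1(t\sqrt L)\eta$ lies in the domain of $L$. By (F4), it has compact support in $B(y,3t)$. The function $v=\chi_{y,t}H$ is harmonic there, so
$$\langle v-T_tv,\eta\rangle=t^2\langle v,L\zeta\rangle=t^2\int\langle\nabla v,\nabla\zeta\rangle=0.\qquad∎$$

For $t\le c_1s(y)/5$ define $b_{y,t}=T_t(\chi_{y,t}H_y)$. It equals $H_y$ on $B(y,2t)$, and $\Delta b_{y,t}$ is supported in the annulus $2t\le d(y,\cdot)\le5t$. By (3.5) and (5.1), $|b_{y,t}|+t^2|\Delta b_{y,t}|\le Ct^{\nu(y)}$. Hence
$$\|b_{y,t}\|_1\le Ct^{\nu(y)+n},\qquad\|\Delta b_{y,t}\|_p\le Ct^{\nu(y)-\sigma}.\tag{5.2}$$

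**Proof of Theorem A(2) and A(3).** The sufficiency in A(2) follows from A(1). For the rest, let
$$\Omega(\delta)=\sup\{|v(x)-v(y)|:\ d(x,y)\le\delta,\ \|v\|_{X_p}\le1\}.$$
As observed in [ACM, §5], every $v\in X_p$ differs by a constant from a solution. Indeed, take $u=v+\|v\|_\infty+1$ and $V=-\Delta v/u$.

Suppose that all solutions have the modulus $\psi$, in the sense of A(3). Then the functionals $v\mapsto(v(x)-v(y))/\psi(d(x,y))$ are pointwise bounded on $X_p$. The uniform boundedness principle gives
$$\Omega\le C\psi.\tag{5.3}$$
It remains to bound $\Omega(\delta)$ from below for small $\delta$.

A single function $b_{y,t}$, with $t$ fixed, and (3.4) give
$$\Omega(\delta)\ge c_y\,\delta^{\nu(y)}\qquad\text{for every }y\in M.\tag{5.4}$$

Next let $J\ge1$ be an integer with $4^J\delta\le c_1s(y)/5$. Put $t_j=4^j\delta$ and
$$v=\sum_{j=0}^{J-1}t_j^{\sigma-\nu(y)}\,b_{y,t_j}.$$
The Laplacians of the summands have disjoint supports, so (5.2) gives $\|v\|_{X_p}\le CJ^{1/p}$. On $B(y,\delta)$ we have $v=\big(\sum_jt_j^{\sigma-\nu(y)}\big)H_y$. By (3.4),
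$$\Omega(\delta)\ge c\,J^{-1/p}\,\delta^\sigma\sum_{j=0}^{J-1}4^{j(\sigma-\nu(y))},\tag{5.5}$$
with $c$ independent of $y$, $J$ and $\delta$.

Taking $J=1$ gives $\Omega(\delta)\ge c\delta^\sigma$. Together with (5.3) and (5.4), this shows that $\alpha\le\min\{\nu,\sigma\}$ is necessary in A(2). It also proves A(3) when $\sigma\ne\nu$.

Now let $\sigma=\nu$. Given $J$, choose $y$ with $\nu(y)\le\nu+1/J$. Then (5.5) gives $\liminf_{\delta\to0}\Omega(\delta)/\delta^\nu\ge cJ^{1-1/p}$. Since $J$ is arbitrary and $p>1$, the case $\alpha=\nu=\sigma$ is excluded.

If $\nu(y)=\nu$ for some $y$, use that point and the largest admissible $J$, which is comparable to $|\log\delta|$. Then (5.5) gives $\Omega(\delta)\ge c\,\delta^\nu|\log\delta|^{1-1/p}$. ∎

## 6. Integrability of the gradient

We write $\operatorname{avg}_E$ for the mean value over $E$. Boundedness of the Riesz transform on $L^q$ is the inequality
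$$\|\nabla v\|_q\le C\|L^{1/2}v\|_q\qquad\text{for all }v\in W^{1,2}(M).\tag{6.1}$$
It is trivial for $q=2$, so we assume $q>2$.

### A reverse Hölder inequality

**Lemma 6.1.** *Let $q<q_*$ and $R\le1$. Then $\int_{B(x_0,R)}w_R^q\le CR^n$. Consequently, if $h$ is harmonic in $B(x_0,2R)$,*
$$\big(\operatorname{avg}_{B(x_0,R)}|\nabla h|^q\big)^{1/q}\le C\,A(h;x_0,2R).\tag{6.2}$$

*Proof.* Fix numbers $R=r_{-1}\ge r_0\ge\dots\ge r_{n-2}$, each of the form $2^{-j}R$. Let $E$ be the set of $x\in B(x_0,R)$ such that
$$r_k/2<\min\{R,\rho_k(x)\}\le r_k\qquad\text{for }0\le k\le n-2.$$
These sets partition the regular part of the ball. On $E$ we have $w_R\le C\prod_k(r_{k-1}/r_k)^{1-\nu_k}$.

We claim that a set $E'\subset E$ of diameter at most $2r_{k-1}$ can be covered by $C(r_{k-1}/r_k)^k$ sets of diameter at most $2r_k$.

Put $\theta=c_0/24$. By doubling, we may assume that $r_k<\theta r_{k-1}$ and $\operatorname{diam}E'\le\theta r_{k-1}$. Every point of $E'$ is then within distance $r_k$ of $\Sigma_k$. Pick $x\in E'$ and a nearest point $y\in\Sigma_k$. Then $\rho_{k-1}(y)\ge r_{k-1}/4$, so $y\in Y_k$ and $c_0s(y)\ge6\theta r_{k-1}$.

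The set $E'$ lies within distance $r_k$ of $\Sigma_k\cap B(y,3\theta r_{k-1})$. By (2.2), the latter set lies in the image under $\Phi_y$ of a ball of radius $6\theta r_{k-1}$ in $\mathbb R^k\times\{0\}$. Since $\Phi_y$ is $2$-Lipschitz there, this image is covered by $C(r_{k-1}/r_k)^k$ balls of radius $r_k$. The claim follows by doubling.

Applying the claim for $k=0,\dots,n-2$ in turn gives
$$|E|\le C\,r_{n-2}^n\prod_k\Big(\frac{r_{k-1}}{r_k}\Big)^k=CR^n\prod_k\Big(\frac{r_k}{r_{k-1}}\Big)^{n-k}.$$
Summing over all choices of the $r_k$,
$$\int_{B(x_0,R)}w_R^q\le CR^n\prod_{k=0}^{n-2}\ \sum_{i\ge0}2^{-i\,(n-k-q(1-\nu_k))}.$$
Each series converges because $q<q_*$.

Finally, Proposition 3.2 gives $|\nabla h(x)|\le Cw_R(x)A(h;x_0,2R)$ for almost every $x\in B(x_0,R)$. This proves (6.2). ∎

### Proof of Theorem B(2): sufficiency

We follow the real-variable method of Caffarelli–Peral [CP] and Shen [Sh]. Fix $2<q<q_1<q_*$. Finite sums of eigenfunctions are dense in $L^q$, so it suffices to prove (6.1) for such a sum $v$.

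Put $f=L^{1/2}v$, $F=|\nabla v|^2$ and $G=\mathcal M(f^2)$, where $\mathcal M$ is the uncentred maximal operator. Since $v\in X_\infty$, we have $|\nabla v|\le C_vw_1$. So $F\in L^{q/2}$ by Lemma 6.1.

*Step 1.* Let $B=B(x,r)$ with $10r\le1$. Let $h$ be the harmonic replacement of $v$ on $10B$, and let $\eta=v-h$, extended by zero. We show that
$$\int|\nabla\eta|^2\le C\int_BG.\tag{6.3}$$

We have $\|\nabla\eta\|_2^2=\int\langle\nabla v,\nabla\eta\rangle=\int f\,L^{1/2}\eta$. The part of the last integral over $20B$ is at most $\|f\|_{L^2(20B)}\|\nabla\eta\|_2$. For $z\notin20B$, use the formula $L^{1/2}=c\int_0^\infty(1-e^{-tL})\,t^{-3/2}dt$ together with (F3) and (F1). They give
$$|L^{1/2}\eta(z)|\le C\,d(x,z)^{-n-1}\|\eta\|_1\le C\,d(x,z)^{-n-1}\,r^{1+n/2}\|\nabla\eta\|_2.$$
Summing over dyadic annuli yields $\|\nabla\eta\|_2\le Cr^{n/2}\inf_BG^{1/2}$, and (6.3) follows.

*Step 2.* Choose $\lambda_0=C\|F\|_1$ to bound the averages of $F$ over all balls of radius at least $1/10$, and let $\lambda>\lambda_0$. For almost every $x$ with $F(x)>\lambda$, the set of radii $r$ with $\operatorname{avg}_{B(x,r)}F>\lambda$ is nonempty. Choose such a radius exceeding half their supremum.

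Vitali's lemma gives disjoint balls $B_i$, of radius less than $1/10$, such that the balls $5B_i$ cover almost all of $\{F>\lambda\}$ and
$$\operatorname{avg}_{10B_i}F\le\lambda<\operatorname{avg}_{B_i}F.$$
In particular $B_i\subset E_\lambda:=\{\mathcal MF>\lambda\}$.

Write $v=h_i+\eta_i$ on $10B_i$, as in Step 1. By (6.2), $\int_{5B_i}|\nabla h_i|^{q_1}\le C\lambda^{q_1/2}|B_i|$.

Let $K\ge1$. At each point of $5B_i$, either $|\nabla v|\le2|\nabla\eta_i|$ or $|\nabla v|\le2|\nabla h_i|$. So on $5B_i\cap\{F>K\lambda\}$,
$$F\le4|\nabla\eta_i|^2+C(K\lambda)^{1-q_1/2}|\nabla h_i|^{q_1}.$$
Integrating and summing over $i$ gives
$$\int_{\{F>K\lambda\}}F\le C\int_{E_\lambda}G+CK^{1-q_1/2}\,\lambda\,|E_\lambda|.$$

Multiply by $\lambda^{q/2-2}$ and integrate over $\lambda>0$, bounding the left side by $\|F\|_1$ for $\lambda\le\lambda_0$. With $C$ independent of $K$, we obtain
$$K^{1-q/2}\int F^{q/2}\le C\|F\|_1^{q/2}+C\int G\,(\mathcal MF)^{q/2-1}+CK^{1-q_1/2}\int(\mathcal MF)^{q/2}.$$
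The operator $\mathcal M$ is bounded on $L^{q/2}$ and $q_1>q$, so the last term can be absorbed for large $K$. Young's inequality and $\|F\|_1=\|f\|_2^2$ then give $\int F^{q/2}\le C\int|f|^q$. ∎

### Proof of Theorem B(2): necessity

Assume (6.1). Let $H$ be harmonic in $B(y,5t)$, with mean zero there, where $5t\le1$. Apply (6.1) to $T_t(\chi_{y,t}H)$. Lemma 5.1, (5.1) and the Poincaré inequality give
$$\big(\operatorname{avg}_{B(y,2t)}|\nabla H|^q\big)^{1/q}\le C\,A(H;y,5t),\tag{6.4}$$
with $C$ independent of $y$ and $t$. Both sides ignore constants, so (6.4) holds without the condition on the mean.

Let $y\in Y_k$ with $\nu(y)<1$. Let $\varrho$ be the radial variable of $C(Z_y)$, and let $\varphi$ be an eigenfunction for $\lambda_1(Z_y)$. By (F5), $h=\varrho^{\nu(y)}\varphi$ is $g_y$-harmonic on $\mathbb R^k\times C(Z_y)$.

For small $t$, let $H_t$ be the $g$-harmonic replacement of $h$ on $\mathcal C_{10t}$. As in (3.2),
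$$\|\nabla(H_t-h)\|_{L^2(\mathcal C_{10t})}\le C\,\omega(10t/s(y))\,\|\nabla h\|_{L^2(\mathcal C_{10t})}.$$
So the gradients of the rescaled functions $t^{-\nu(y)}H_t(t\,\cdot)$ converge to $\nabla h$ in $L^2(\mathcal C_{10})$ as $t\to0$. By (6.4), (2.2) and Fatou's lemma, on the exact cone
$$\big(\operatorname{avg}_{\mathcal C_1}|\nabla h|^q\big)^{1/q}\le C\big(\operatorname{avg}_{\mathcal C_{10}}|\nabla h|^2\big)^{1/2},$$
with $C$ independent of $y$.

Now $|\nabla h|=\varrho^{\nu(y)-1}\Psi$ for a function $\Psi$ on $Z_y$, so both averages factor. The $L^q$ mean of $\Psi$ is at least its $L^2$ mean, so $\Psi$ can be cancelled. Let $\mathbb B$ be the unit ball of $\mathbb R^k\times\mathbb R^{n-k}$, and let $x'$ be the second coordinate. We obtain
$$\big(\operatorname{avg}_{\mathbb B}|x'|^{-q(1-\nu(y))}\big)^{1/q}\le C\big(\operatorname{avg}_{\mathbb B}|x'|^{-2(1-\nu)}\big)^{1/2}<\infty .$$
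The right side does not depend on $y$. Hence $q(1-\nu(y))\le n-k-c$, with $c>0$ independent of $y$. So $q(1-\nu_k)<n-k$ for every $k\le n-2$, that is, $q<q_*$. ∎

### Proof of Theorem B(3)

For a solution $u$ we have $L^{1/2}u=L^{-1/2}(Vu)$, where $Vu\in L^p$ has mean zero. By (F3) and the spectral gap, $L^{-1/2}$ acts on functions of mean zero by a kernel bounded by $Cd(x,z)^{1-n}$. The Hardy–Littlewood–Sobolev inequality, which holds under (F1), gives $L^{1/2}u\in L^q$ when $\frac1q\ge\frac1p-\frac1n$. The first claim now follows from (6.1).

For the second claim we may take $q_*<q<\infty$. Suppose that all solutions with bounded $V$ have $\nabla u\in L^q$. As in Section 5, the same then holds for all $v\in X_\infty$. The closed graph theorem gives $\|\nabla v\|_q\le C\|v\|_{X_\infty}$.

Let $(e_i)$ be an orthonormal basis of eigenfunctions of $L$, with eigenvalues $\mu_i$. By (F3), $\|e_i\|_\infty\le C(1+\mu_i)^{n/4}$ and $\mu_i\ge c\,i^{2/n}$. Hence, for each fixed $t>0$,
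$$Q:=\sum_i|\phi(t\sqrt{\mu_i})|\,|\nabla e_i|\in L^q .$$

Since $q>q_*$, there are $k\le n-2$, a point of $Y_k$, and a number $\beta$ exceeding $\nu(\cdot)$ at that point, with $q(1-\beta)>n-k$. By continuity, $\nu(\cdot)\le\beta$ on a relatively compact neighbourhood $O$ of the point in $Y_k$. Fix $t\le c_1\inf_Os/5$.

For $y\in O$, expand $\chi_{y,t}H_y$ in the basis $(e_i)$. Its coefficients are uniformly bounded by (3.5), so $|\nabla b_{y,t}|\le CQ$. Since $b_{y,t}=H_y$ on $B(y,2t)$, Lemma 3.1(b) gives
$$\int_{B(y,r)}Q^q\ge c\,r^{n-q(1-\beta)}\qquad\text{for }y\in O,\ r\le t.$$
For small $r$ there are at least $cr^{-k}$ disjoint balls of radius $r$ centred in $O$. Thus $\int Q^q\ge c\,r^{n-k-q(1-\beta)}$, which tends to infinity as $r\to0$. This is a contradiction. ∎

## 7. The hypotheses on the metric

Let $0<\nu\le1$, and let $a:[0,r_0]\to[0,\frac12]$ be continuous and vanish near $r_0$. On a disc with polar coordinates $(r,\vartheta)$, consider
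$$g=(1-a(r))^2dr^2+\nu^{-2}r^2d\vartheta^2,\qquad h=r^\nu\exp\Big(\nu\int_r^{r_0}a(t)\frac{dt}t\Big)\cos\vartheta.\tag{7.1}$$
For a suitable primitive $\tau$ of $\nu(1-a)\,dr/r$, the metric is conformal to $d\tau^2+d\vartheta^2$ and $h=e^\tau\cos\vartheta$. So $h$ is harmonic and has finite energy.

**Example 7.1 (the Dini condition is sharp).** Let $\omega$ be any concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. Let $a$ be $\omega$ times a smooth cutoff equal to $1$ near $0$, and complete the disc to a closed surface.

The metric satisfies (D) with modulus $C\omega$, and its invariant (1.1) is $\nu$. Cut off $h$ in the region where $a=0$, and add a large constant. This gives a solution with $V\in L^\infty$. It is not in $C^{0,\nu}$, because $h/r^\nu$ is unbounded.

**Example 7.2 (uniformity is needed).** Take a flat torus containing a unit disc, and regard the centre $o$ as a stratum. For $j\ge2$, let $D_j$ be the disc with centre $(2^{-j},0)$ and radius $r_j=2^{-j-3}$. On $D_j$ use the metric (7.1) with $\nu=1$, $r_0=r_j$ and $a=a_j\in C_c^\infty(0,r_j)$. Choose $0\le a_j\le2^{-j}$, with $a_j=2^{-j}$ on $[\varepsilon_j,r_j/2]$.

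The resulting metric is smooth away from $o$ and differs from the flat metric by $O(d(o,\cdot))$. Consider the function equal to $2^{-j}+h$ on each $D_j$ and to the first Cartesian coordinate elsewhere. It is harmonic near $o$, and it yields a solution with bounded $V$ as before.

Its difference quotient at the centre of $D_j$, at distance $\varepsilon_j$, is at least $(r_j/2\varepsilon_j)^{2^{-j}}$. This exceeds $j\,|\log\varepsilon_j|$ if $\varepsilon_j$ is small enough. So even the modulus $\delta\sqrt{|\log\delta|}$ of [ACM] requires some uniform control of the metric near the singular set, such as (D).
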